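\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the percolation phase transition in weight-dependent random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gracar, L\"uchtrath and M\"orters showed that weight-dependent random connection models with sum, min or preferential attachment kernel have a subcritical percolation phase if $\gamma<\delta/(\delta+1)$, and have none if $\gamma>\delta/(\delta+1)$. Here $\gamma$ governs the tail of the degrees and $\delta$ the frequency of long edges. We give a short, self-contained proof. For the subcritical phase we count only shortcut-free paths that end in their vertex of largest weight. Two inductions show that on average at most two of them start at a vertex, and translation invariance then forces all components to be finite. No skeletons, tree encodings, correlation inequalities or truncation of weights are needed.

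\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35, 05C80}
\end{abstract}

\section{Introduction and statement of results}

\subsection*{Motivation}

Can a spatial random graph be broken into finite pieces by keeping each edge with a small but positive probability? For the Boolean model with radii of finite $d$th moment and for the classical random connection model it can, see \cite{Gouere,Penrose}. For scale-free percolation with degrees of infinite variance it cannot, see \cite{DHH}. Gracar, L\"uchtrath and M\"orters \cite{GLM} found a class of models in between, in which the answer depends jointly on the degrees and on the long edges. The class contains soft versions of the Boolean model and the age-dependent random connection model of \cite{GGLM}.

The hard part of their theorem is the existence of a subcritical phase when the degrees have infinite variance, because a plain count of paths then diverges. Their proof reduces each path to a skeleton, encodes the deleted pieces by binary trees, and separates these pieces with the BK inequality. It then divides the skeletons into regular and irregular ones and estimates iterated integrals for both kinds. Skeletons and a truncated first moment are also the basis of the recent extension by Gracar and M\"onch \cite{GM} to degree-driven preferential attachment. The multiscale method of Jacob, Jahnel and L\"uchtrath \cite{JJL} is a different route, but it requires long edges to be rare and so covers only part of the parameter range. In this note we prove the whole theorem by a direct argument.

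\subsection*{Framework}

Let $d\ge1$ and let $\X$ be a unit intensity Poisson process on $S=\R^d\times(0,1]$. A point $\x=(x,t)$ has position $x$ and \emph{birth time} $t$, and its weight is $1/t$. If $\y=(y,s)$ and $s<t$, we call $\y$ \emph{older} than $\x$ and write $\y\prec\x$ or $\x\succ\y$. Almost surely the birth times in $\X$ are distinct. Given $\X$, the graph $\G$ joins the pairs $\x,\y\in\X$ independently, with probability
\[
\varphi(\x,\y)=\rho\big(g(s,t)|x-y|^d\big).
\]
The \emph{kernel} $g$ has parameters $\beta>0$ and $0<\gamma<1$, and is one of
\begin{gather*}
g^{\rm sum}(s,t)=\beta^{-1}(s^{-\gamma/d}+t^{-\gamma/d})^{-d},\qquad
g^{\rm min}(s,t)=\beta^{-1}(s\wedge t)^\gamma,\\
g^{\rm pa}(s,t)=\beta^{-1}(s\wedge t)^\gamma(s\vee t)^{1-\gamma}.
\end{gather*}
All we use about these kernels is that
\begin{equation}\label{kernel}
2^{-d}g^{\rm pa}\le g\le g^{\rm min}.
\end{equation}
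The \emph{profile} $\rho\colon[0,\infty)\to[0,1]$ is non-increasing and regularly varying with index $-\delta<-1$. This means that $\rho(cr)/\rho(r)\to c^{-\delta}$ as $r\to\infty$, for every $c\geq1$. Taking $c=2$, telescoping along $r=2^k$ and using monotonicity gives
\begin{equation}\label{profile}
\rho>0\qquad\text{and}\qquad \lim_{r\to\infty}\frac{\log\rho(r)}{\log r}=-\delta.
\end{equation}
No normalisation of $\rho$ is needed.

Keeping every edge of $\G$ independently with probability $p$ gives the graph $\G^p$, whose connection probabilities are $p\varphi$. Let $p_c$ be the infimum of those $p\in[0,1]$ for which $\G^p$ has an infinite component with positive probability, with $\inf\emptyset=1$.

We use two standard facts about Poisson processes, see \cite[Chapters 4 and 5]{LP}. First, independent thinning of a Poisson process gives a Poisson process, whose intensity is multiplied by the retention probability. Second, by Mecke's equation, for measurable $f\ge0$,
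\begin{equation}\label{mecke}
\E\sum_{\x_0,\dots,\x_n\in\X\text{ distinct}}f(\x_0,\dots,\x_n)=\int_{S^{n+1}}f(\x_0,\dots,\x_n)\dd\x_0\cdots\mathrm{d}\x_n.
\end{equation}

\subsection*{Main result: The phase transition}

\begin{theorem}[{\cite[Theorem 1.1]{GLM}}]\label{main}
Let $\beta>0$, $0<\gamma<1$ and $\delta>1$, and let $g$ and $\rho$ be as above.
\begin{enumerate}[(a)]
\item If $\gamma<\frac{\delta}{\delta+1}$, then $p_c>0$. Indeed, for all small $p>0$, almost surely every component of $\G^p$ is finite.
\item If $\gamma>\frac{\delta}{\delta+1}$, then $p_c=0$. Indeed, for all $p>0$, almost surely $\G^p$ has an infinite component.
\end{enumerate}
\end{theorem}

\textbf{Remarks:}
\begin{enumerate}[(i)]
\item The proof of (a) applies to any profile with $\rho(r)\le Ar^{-\eta}$ for all $r>0$, where $\eta>1$ and $\kappa=\eta(1-\gamma)-\gamma>0$. Writing $\omega_d$ for the volume of the unit ball, it gives
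\[
p_c\ge1\wedge\frac1A\Big(\frac{\kappa(\eta-1)}{2^{d\eta+d+3}\,\omega_d\,\eta\,\beta}\Big)^{\eta}.
\]
The cases $\gamma<\frac12$ and $\gamma\ge\frac12$ are treated together.

\item Several ingredients are due to others. The comparison graph, the restriction to shortcut-free paths and the estimate in Lemma~\ref{two} come from \cite{GLM}. Cutting a path at its oldest inner vertex underlies the trees of \cite{GLM}, and is used in recursive form by Gracar, Grauer and M\"orters \cite{GGM}. Paths with inner weights below those of their ends are also estimated, by disjoint occurrence, in \cite{FPP}. The exchange of starting points and end points in our last step is the mass transport principle, see \cite{BLPS,Haggstrom}. In (b), the idea of linking old vertices through young ones is that of Jacob and M\"orters \cite{JM}, which \cite{GLM} also follows. We prove everything we need from these papers.

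\item The simplification in (a) has two sources. We close the recursion by a single bound that is uniform in the length of the path, so there is nothing to enumerate. More importantly, we never estimate a path that passes through its oldest vertex. We show only that there are almost surely finitely many choices for each of its two halves, and this makes truncation unnecessary. In (b) we choose all the old vertices in advance, so that one application of the Borel--Cantelli lemma suffices.

\item As in \cite{GLM}, the case $\gamma=\frac{\delta}{\delta+1}$ is not decided. We do not revisit the application of the theorem to the robustness of finite networks given there.
\end{enumerate}

Part (a) is proved in Section~\ref{sub} and part (b) in Section~\ref{super}.

\section{Existence of a subcritical phase}\label{sub}

\paragraph{The comparison graph}
Let $\gamma<\frac\delta{\delta+1}$ and fix $\eta\in(1,\delta)$ with $\kappa:=\eta(1-\gamma)-\gamma>0$. By \eqref{profile} there is an $A$ such that $\rho(r)\le Ar^{-\eta}$ for all $r>0$. Put
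\[
I=\int_{\R^d}\big(1\wedge|z|^{-d\eta}\big)\dd z=\frac{\omega_d\,\eta}{\eta-1},\qquad a=\frac{\kappa}{2^{d\eta+3}I},
\]
and for $\x=(x,t)$ and $\y=(y,s)$ define
\[
v(s,t)=a\,(s\wedge t)^{-\gamma}(s\vee t)^{\gamma-1},\qquad
\psi(\x,\y)=1\wedge\Big(\frac{v(s,t)}{|x-y|^d}\Big)^{\eta}.
\]
Let $\HH$ be the graph on $\X$ with connection probabilities $\psi$. If $p$ is so small that $2^d\beta(pA)^{1/\eta}\le a$, then \eqref{kernel} gives $p\varphi\le\psi$, and we can couple the graphs so that $\G^p\subset\HH$. It therefore suffices to show that all components of $\HH$ are finite.

By scaling,
\begin{equation}\label{space}
\int_{\R^d}\psi(\x,(y,s))\dd y=I\,v(s,t).
\end{equation}
Since $\kappa\le\eta(1-\gamma)$, it follows that
\begin{equation}\label{older}
\int_{\y\prec\x}\psi(\x,\y)\dd\y=Ia\,t^{\gamma-1}\int_0^ts^{-\gamma}\dd s=\frac{Ia}{1-\gamma}\le\frac{\eta}{2^{d\eta+3}}\le\frac14.
\end{equation}

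\paragraph{Shortcut-free paths}
A path is a sequence of distinct vertices in which consecutive vertices are adjacent. It is \emph{shortcut-free} if no other two of its vertices are adjacent. Given $\X$, distinct vertices $\x_0,\dots,\x_m$ form a shortcut-free path in $\HH$ with probability
\[
w(\x_0,\dots,\x_m)=\prod_{i=1}^m\psi(\x_{i-1},\x_i)\prod_{j\ge i+2}\big(1-\psi(\x_i,\x_j)\big),
\]
where $w(\x_0)=1$. Discarding factors from the second product gives, for $0<k<m$,
\begin{equation}\label{cut}
w(\x_0,\dots,\x_m)\le\big(1-\psi(\x_0,\x_m)\big)\,w(\x_0,\dots,\x_k)\,w(\x_k,\dots,\x_m).
\end{equation}
Without the factor $1-\psi(\x_0,\x_m)$, this also holds for $k=m$.

\paragraph{Connecting two vertices through younger ones}
We write $\z\succ\x,\y$ if $\z$ is younger than both $\x$ and $\y$. The first lemma is the only geometric estimate in the proof.

\begin{lemma}\label{two}
For all $\x,\y\in S$,
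\[
\big(1-\psi(\x,\y)\big)\int_{\z\succ\x,\y}\psi(\x,\z)\,\psi(\z,\y)\dd\z\le\tfrac14\,\psi(\x,\y).
\]
\end{lemma}

\begin{proof}
We may assume that $s\le t$ and $\psi(\x,\y)<1$. Then $\psi(\x,\y)=(v(s,t)/L)^\eta$ with $L=|x-y|^d$. Let $\z=(z,u)$ with $u>t$. At least one of $|z-x|^d$ and $|z-y|^d$ is at least $2^{-d}L$. Bound the corresponding factor using this, and integrate the other one with \eqref{space}. This gives
\begin{align*}
\int_{\R^d}\psi(\x,\z)\psi(\z,\y)\dd z
&\le I\,(2^d/L)^{\eta}\,\big[v(t,u)^\eta v(s,u)+v(s,u)^\eta v(t,u)\big]\\
&\le 2I\,(2^d/L)^{\eta}\,v(s,u)^\eta v(t,u),
\end{align*}
because $v(t,u)\le v(s,u)$ and $\eta>1$. Now
\[
v(s,u)=v(s,t)\,(t/u)^{1-\gamma},\qquad v(t,u)=at^{-1}(t/u)^{1-\gamma},
\]
and $(1-\gamma)(1+\eta)=1+\kappa$. Hence the integral over $\z\succ\x,\y$ is at most
\[
2^{d\eta+1}Ia\,\psi(\x,\y)\int_t^\infty t^{\kappa}u^{-1-\kappa}\dd u=\frac{2^{d\eta+1}Ia}{\kappa}\,\psi(\x,\y)=\tfrac14\,\psi(\x,\y).\qedhere
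\]
\end{proof}

Next we allow any number of younger vertices. For $n\ge1$ let
\[
F_n(\x,\y)=\sum_{m=1}^n\ \int_{\z_1,\dots,\z_{m-1}\succ\x,\y}w(\x,\z_1,\dots,\z_{m-1},\y)\dd\z_1\cdots\mathrm{d}\z_{m-1},
\]
where the term $m=1$ is $\psi(\x,\y)$. This is the mean number of shortcut-free paths from $\x$ to $\y$ with at most $n$ edges whose inner vertices are younger than both ends.

\begin{lemma}\label{many}
For all $n\ge1$ we have $F_n\le2\psi$.
\end{lemma}

\begin{proof}
We use induction, starting from $F_1=\psi$. In the term of $F_{n+1}(\x,\y)$ with index $m\ge2$, split the domain of integration according to the index $k$ of the oldest inner point $\z=\z_k$. Ties form a null set. Apply \eqref{cut} at $k$. The other inner points are younger than $\z$, and so also younger than $\x$ and $\y$. For fixed $\z$, integrating them out therefore gives term $k$ of $F_n(\x,\z)$ times term $m-k$ of $F_n(\z,\y)$. Each pair $(k,m-k)\in\{1,\dots,n\}^2$ occurs at most once, so
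\[
F_{n+1}(\x,\y)\le\psi(\x,\y)+\big(1-\psi(\x,\y)\big)\int_{\z\succ\x,\y}F_n(\x,\z)\,F_n(\z,\y)\dd\z.
\]
If $F_n\le2\psi$, then Lemma~\ref{two} bounds the right-hand side by $\psi+4\cdot\frac14\psi=2\psi$.
\end{proof}

\paragraph{Record paths}
A \emph{record path} is a shortcut-free path whose last vertex is its oldest. A single vertex counts as a record path. The mean number of record paths from $\x$ with at most $n$ edges is
\[
M_n(\x)=1+\sum_{m=1}^n\ \int_{\z_m\prec\x,\z_1,\dots,\z_{m-1}}w(\x,\z_1,\dots,\z_m)\dd\z_1\cdots\mathrm{d}\z_m.
\]

\begin{lemma}\label{record}
For all $n\ge0$ we have $M_n\le2$.
\end{lemma}

\begin{proof}
We use induction, starting from $M_0=1$. In term $m\geq1$ of $M_{n+1}(\x)$, split the domain according to the first index $k$ for which $\y=\z_k$ is older than $\x$, and apply \eqref{cut} at $k$. Up to a null set, $\z_1,\dots,\z_{k-1}$ are younger than both $\x$ and $\y$. Moreover $\z_m$ is the oldest of $\z_k,\dots,\z_m$, and $m-k\le n$. Hence
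\[
M_{n+1}(\x)\le1+\int_{\y\prec\x}F_{n+1}(\x,\y)\,M_n(\y)\dd\y.
\]
If $M_n\le2$, then Lemma~\ref{many} and \eqref{older} bound the right-hand side by $1+2\cdot2\cdot\frac14=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For $i\in\Z^d$ let $Q_i=(i+[0,1)^d)\times(0,1]$. Let $N(i,j)$ be the expected number of record paths in $\HH$ that start in $Q_i$ and end in $Q_j$. By \eqref{mecke} and Lemma~\ref{record},
\[
\sum_jN(i,j)=\lim_{n\to\infty}\int_{Q_i}M_n(\x)\dd\x\le2.
\]
Translation invariance gives $N(j,i)=N(i,2i-j)$, so that $\sum_jN(j,i)\le2$ as well. Thus, almost surely, every vertex is the start of finitely many record paths and the end of finitely many record paths.

Fix a vertex $\x$ and let $\y$ lie in its component. A shortest path from $\x$ to $\y$ is shortcut-free. Cutting it at its oldest vertex $\z$ gives a record path from $\x$ to $\z$ and a record path from $\y$ to $\z$. Given $\x$ there are finitely many possibilities for $\z$, and given $\z$ there are finitely many for $\y$. So the component of $\x$ is finite.
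\end{proof}

\section{Absence of a subcritical phase}\label{super}

We pick one vertex from each dyadic range of birth times, and show that from some point on any two consecutive choices have a common neighbour.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\gamma>\frac\delta{\delta+1}$ and $p>0$. For $k\ge1$, the sets
\[
R_k=\big\{(x,t)\colon |x|^d\le k^22^k,\ 2^{-k-1}<t\le2^{-k}\big\}
\]
are disjoint subsets of $\R^d\times(0,\frac12]$, and $R_k$ has volume $\omega_dk^2/2$. If $R_k$ contains a vertex, let $\x_k=(x_k,t_k)$ be the oldest one. Let $E_k$ be the event that $\x_k$ and $\x_{k+1}$ exist and have a common neighbour in $\G^p$.

Condition on the vertices born up to time $\frac12$, and suppose that $\x_k$ and $\x_{k+1}$ exist. Consider the points $\z=(z,u)$ with $u>\frac12$ and $|z-x_k|^d\le2^{k\gamma}$. They fill a set of volume $\omega_d2^{k\gamma}/2$, and by the triangle inequality they satisfy $|z-x_{k+1}|^d\le3^d(k+1)^22^{k+1}$. As $g\le g^{\rm min}$, we get
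\[
\varphi(\x_k,\z)\ge\rho(1/\beta),\qquad\varphi(\z,\x_{k+1})\ge\rho(r_k),
\]
where $r_k=3^d\beta^{-1}(k+1)^22^{(k+1)(1-\gamma)}$. By thinning, the number of common neighbours of $\x_k$ and $\x_{k+1}$ in this set is Poisson distributed with mean at least
\[
\mu_k=\tfrac12\,\omega_d\,2^{k\gamma}\,p^2\rho(1/\beta)\,\rho(r_k)=2^{k(\gamma-\delta(1-\gamma))+o(k)},
\]
where we used \eqref{profile}. Consequently
\[
\mathbb{P}(E_k^{\,c})\le2e^{-\omega_dk^2/2}+e^{-\mu_k}.
\]
This is summable because $\gamma>\delta(1-\gamma)$. By the Borel--Cantelli lemma, almost surely $E_k$ holds for all large $k$. The corresponding vertices $\x_k$ are distinct and lie in one component of $\G^p$, which is therefore infinite.
\end{proof}

\end{document}
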